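\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bK{\mathbf{K}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\z{\boldsymbol{z}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Relaxation of Noncolliding Diffusions to Fermi Seas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study independent copies of a general diffusion on the half-line,
conditioned never to collide. Nothing is assumed about the coefficients at
infinity. To every initial configuration, finite or infinite, we attach a
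function $E(t)$ by means of a generalized canonical product. We prove that
outside a set of times of density zero, uniformly in the initial
configuration, the system is close to the Fermi sea of level $E(t)$. This is
the stationary determinantal process given by the spectral projection of the
generator below $E(t)$; infinite level means collapse onto the origin. It
follows that every stationary state is a mixture of Fermi seas, and we obtain a
necessary and sufficient condition for relaxation. Noncolliding squared Bessel
processes started from $(x_n)$ relax to an extended Bessel process if and only
if $x_n/n^2$ has a finite positive limit. In periodic and random media, with
the distant particles frozen, we identify the limit from the initial density
alone, for all but countably many densities. The proofs use Sturm's oscillation
theory and total positivity in place of explicit kernels.
\end{abstract}

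\section{Introduction}

Let $m$ and $\sigma$ be positive continuous functions on $(0,\infty)$ such that
\begin{equation}\label{eq:ass}
m(x)\asymp x^{a},\quad \sigma(x)\asymp x^{b}\quad\text{as }x\to0,
\qquad a>-1,\quad a+b>-2 .
\end{equation}
They are fixed throughout the paper. We consider the minimal diffusion on
$[0,\infty)$ with generator $-H$, where
\[
Hf=-\frac1m\Big(\frac{f'}{\sigma}\Big)',\qquad (f'/\sigma)(0+)=0 .
\]
The origin is a reflecting or an entrance boundary. All densities and kernels
refer to the measure $m(dx)=m(x)dx$.

Let $u_\lambda$ be the solution of $Hu=\lambda u$ with $u(0)=1$. If the
diffusion is killed at a wall $L<\infty$, then $H$ has simple eigenvalues
$0<\lambda_1(L)<\lambda_2(L)<\cdots$, with eigenfunctions $u_{\lambda_k}$. Let
$p^L_t(x,y)$ be the corresponding transition density. Start $N$ independent
copies of the diffusion from $\xi=\{x_1<\dots<x_N\}\subset(0,L)$, and condition
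them never to hit each other or the wall. By the Karlin--McGregor formula
\cite{KM59}, the result is the Markov process $X(t)=(X_1(t),\dots,X_N(t))$ with
transition density
\begin{equation}\label{eq:htr}
e^{t(\lambda_1+\dots+\lambda_N)}\det\big[p^L_t(x_i,y_j)\big]\,
\frac{h_N(\y)}{h_N(\x)},\qquad
h_N(\x)=\det_{1\le i,k\le N}\big[u_{\lambda_k}(x_i)\big].
\end{equation}
The wall is removed by the monotone limit $L\to\infty$. A second monotone
limit $N\to\infty$ defines the noncolliding process started from an infinite
configuration. The following systems are included.

\begin{description}
\item{(i)} For $m=x^\nu/2$ and $\sigma=x^{-\nu-1}$, $\nu>-1$, the diffusion is
the squared Bessel process BESQ$^{(\nu)}$. As $L\to\infty$, a multiple of $h_N$
tends to the Vandermonde determinant, and we recover the noncolliding
BESQ$^{(\nu)}$ studied by Katori and Tanemura \cite{KT11}.

\item{(ii)} Take Brownian paths, reflected or killed at the origin, and weight
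them by $\exp(-\int V(B_t)dt)$, where $V$ is continuous and bounded below. Let
$v>0$ solve $-v''/2+Vv=cv$, $c<\inf V$, with the given boundary condition. For
$m=2v^2$ and $\sigma=v^{-2}$, the operator $H+c$ is unitarily equivalent to
$-\frac12\frac{d^2}{dx^2}+V$. The potential may be periodic, quasi-periodic or
random. In particular the spectrum may have gaps, or be pure point.

\item{(iii)} For $m=2e^{-W}$ and $\sigma=e^{W}$, with $W$ continuous on
$[0,\infty)$, we get diffusion in the landscape $W$. This may be, for example,
a Brownian path.
\end{description}

Katori and Tanemura found three infinite noncolliding systems that relax to
equilibrium. They start from the zeros of the sine function \cite{KT10}, of the
Airy function \cite{KT09} and of the Bessel function \cite{KT11}, and they
converge to the determinantal processes with the corresponding extended
kernels. In \cite{KT11} they predicted that the phenomenon is robust under a
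change of the initial configuration. Each of the three limits is a \emph{Fermi
sea}: its kernel is a spectral projection of a one-particle operator, as in the
general scheme of \cite{KT07}. One may therefore ask more broadly which initial
configurations relax, what the possible limits are, and whether the special
functions play any role.

We answer these questions on the half-line. For every diffusion as above and
every initial configuration, the system is close to a Fermi sea of $H$ at most
large times (Theorem \ref{thm:main}). All that it retains of the initial
configuration is one number, the Fermi level $E(t)$. This number is computed
from a function $\omega$ that vanishes on $\xi$, and which for BESQ$^{(\nu)}$
is the canonical product $\prod_n(1-x/x_n)$ of \cite{KT11}. If $\xi$ and the
wall are the first $N+1$ zeros of $u_E$, then $\omega=u_E$ and $E(t)\equiv E$.
This explains the role of the Bessel zeros. We then determine the exact domain
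of attraction of the extended Bessel process (Theorem \ref{thm:besq}), and
prove relaxation in general media (Theorem \ref{thm:sturm}).

The earlier relaxation theorems known to us concern the diffusions of random
matrix theory. Local equilibrium for large finite systems with regular initial
data was proved by Landon and Yau \cite{LY17} in the bulk, and by Che and
Lopatto \cite{CL19} at the hard edge. Assiotis and Li \cite{AL26} recently
extended the construction of the infinite Dyson model. They obtained rescaled
long-time limits to the extended sine process for initial configurations with
power asymptotics. Noncolliding copies of general diffusions were studied for
finite $N$ in \cite{AOW19}, and explicit kernels for arbitrary initial data are
known for a class of diffusions with polynomial coefficients \cite{Ass23}.

In our setting there is no scaling symmetry, and no contour integral is
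available. The main observation is that the correlation kernel, evaluated at
the origin, is a sum of positive terms ordered by likelihood ratio
(Lemma \ref{lem:key}). This defines occupation numbers in $[0,1]$ out of
equilibrium, and forces them to converge to a step function. The information is
then carried away from the origin by solving the heat equation sideways.

Section 2 contains the definitions and the theorems. In Section 3 we prove the
properties of eigenfunctions and of noncolliding paths that we need. The
theorems are proved in Section 4.

\section{Preliminaries and Main Results}

We use the standard spectral theory of one-dimensional diffusions
\cite{IM65,Kot07}. Put $\varphi_0=1$ and
$\varphi_{j+1}(x)=\int_0^x\sigma(y)\int_0^y\varphi_j\,dm\,dy$. Comparison with
the powers in (\ref{eq:ass}) gives
\begin{equation}\label{eq:phi}
u_\lambda=\sum_{j\ge0}(-\lambda)^j\varphi_j,\qquad
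0\le\varphi_j(x)\le \frac{C_R^{\,j}}{(j!)^2}\quad(0\le x\le R).
\end{equation}
We have $p^L_t(x,y)=\int e^{-t\lambda}u_\lambda(x)u_\lambda(y)\rho^L(d\lambda)$,
where $\rho^L$ gives mass $(\int_0^Lu_{\lambda_k}^2dm)^{-1}$ to $\lambda_k(L)$.
If $\lambda\varphi_1(x)\le1/2$, then $u_\lambda\ge1/2$ on $[0,x]$. Bessel's
inequality for $\1_{[0,x]}$ therefore shows that
\begin{equation}\label{eq:poly}
\rho^L([0,\lambda])\le C(1+\lambda)^C,\qquad L\ge1 .
\end{equation}
As $L\to\infty$, $p^L_t$ increases to the transition density $p_t$ of the
diffusion, and $\rho^L$ converges vaguely to the spectral measure $\rho$ of $H$
on the half-line. The measure $\rho$ has infinite mass, and its atoms are the
eigenvalues of $H$.

\medskip\noindent{\bf Fermi seas.}
Let $\kappa\in[0,\infty]$. We call $E\in[0,\infty]$ a \emph{level} of $\kappa$ if
\[
\rho([0,E))\le\kappa\le\rho([0,E]).
\]
For $\kappa<\infty$ there is a $\rho$-a.e.\ unique function
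$\chi_\kappa=\1_{[0,E)}+q\1_{\{E\}}$, with $0\le q\le1$, such that
$\int\chi_\kappa d\rho=\kappa$. The Fermi sea $\bP_\kappa$ is the stationary
determinantal process with correlation kernel
\begin{equation}\label{eq:fermi}
\bK_\kappa(s,x;t,y)=\int\big(\chi_\kappa(\lambda)-\1(s>t)\big)
e^{-(s-t)\lambda}u_\lambda(x)u_\lambda(y)\,\rho(d\lambda).
\end{equation}
Its existence is recalled in Section 3.3. The process $\bP_0$ is empty. We let
$\bP_\infty$ be the collapsed state, in which infinitely many particles stay at
the origin. If $E\in[0,\infty]$ is not an eigenvalue, we write
$\kappa(E)=\rho([0,E))$.

Particles are labeled in increasing order, and missing particles are put at
$\infty$. Thus all our processes take values in the compact space
$[0,\infty]^{\N}$. The symbol $\Rightarrow$ denotes convergence of finite
dimensional distributions.

\medskip\noindent{\bf The level of a configuration.}
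Let $L<\infty$ and
$\cP_n=\operatorname{span}(u_{\lambda_1(L)},\dots,u_{\lambda_n(L)})$. Put
\[
c_j(f)=(H^jf)(0).
\]
By Lemma \ref{lem:omega} below, there is a unique $\omega\in\cP_{N+1}$ with
$\omega(0)=1$ that vanishes at $x_1,\dots,x_N$, and $c_j(\omega)>0$ for all $j$.
We define
\begin{equation}\label{eq:level}
\Theta(t)=(e^{tH}\omega)(0)=\sum_{j\ge0}c_j(\omega)\frac{t^j}{j!},\qquad
E(t)=\frac{\Theta'(t)}{\Theta(t)},\qquad t>0 .
\end{equation}
Since the coefficients are positive, $\log\Theta$ is convex in $\log t$, that is,
\begin{equation}\label{eq:tE}
tE(t)\ \text{ is nondecreasing.}
\end{equation}

By a \emph{system} we mean a pair $(\xi,L)$. Either $L<\infty$ and
$\xi\subset(0,L)$ is finite, or $L=\infty$ and
$\xi=\{x_1<x_2<\cdots\}\subset(0,\infty)$ is finite or satisfies
$x_n\to\infty$. In the second case the process $X$ and the function
$E(t)\in[0,\infty]$ are the limits of those of $(\{x_1,\dots,x_N\},L)$, as first
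$L\to\infty$ and then $N\to\#\xi$. These limits always exist (Sections 3.1 and
3.3), and (\ref{eq:tE}) is preserved. When we consider a sequence of systems and
times, we omit its index.

\begin{thm}\label{thm:local}
Consider any sequence of systems $(\xi,L)$ and times $T$, with $L\to\infty$ and
$T\to\infty$. Let $E\in[0,\infty]$ not be an eigenvalue of $H$. If
$E(T+t)\to E$ for every $t\in\R$, then $X(T+\cdot)\Rightarrow\bP_{\kappa(E)}$.
\end{thm}

Our main theorem has no hypothesis on the initial configuration. Fix times
$0\le\tau_1<\dots<\tau_r$, and let $\mathcal L_t$ be the law of
$(X(t+\tau_i))_{i\le r}$. Fix a metric $d$ on the compact space of pairs
consisting of such a law and a point of $[0,\infty]$. Restricting $\bP_\kappa$
to the times $\tau_i$, put
\[
\cG=\{(\bP_\kappa,E):\ \kappa\in[0,\infty],\ E\text{ is a level of }\kappa\}.
\]

\begin{thm}\label{thm:main}
{\rm(i)} For every $\eps>0$ there is $T_0$ such that, for all $T\ge T_0$ and all
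systems $(\xi,L)$ with $T_0\le L\le\infty$,
\[
\operatorname{Leb}\big\{t\in(0,T]:\ d\big((\mathcal L_t,E(t)),\cG\big)>\eps\big\}
\le\eps T .
\]
{\rm(ii)} Let $L=\infty$ and let $\xi$ be random. If $(X(t))_{t>0}$ is
stationary, then its law is a mixture of the $\bP_\kappa$,
$0\le\kappa\le\infty$.

\noindent{\rm(iii)} Let $L=\infty$ and let $\xi$ be fixed. Suppose that
$E\in(0,\infty)$ is not an eigenvalue, and is a limit from both sides of points
of the spectrum of $H$. Then $X(T+\cdot)\Rightarrow\bP_{\kappa(E)}$ as
$T\to\infty$ if and only if $E(t)\to E$ as $t\to\infty$.
\end{thm}

\noindent{\bf Remark 1.}
Exceptional times must be allowed in (i). When many squared Bessel particles
started far away first reach the origin, one sees the hard-edge Pearcey process
\cite{KMW11}, which is not a Fermi sea. By scaling, this can happen at an
arbitrarily late time.
\medskip

For BESQ$^{(\nu)}$, $u_\lambda(x)$ is a multiple of
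$x^{-\nu/2}J_\nu(\sqrt{2\lambda x})$, and $\rho(d\lambda)$ is a multiple of
$\lambda^\nu d\lambda$. Hence (\ref{eq:fermi}) is a dilation of the extended
Bessel kernel, up to a conjugation.

\begin{thm}\label{thm:besq}
Let $\nu>-1$ and $0<E<\infty$. The noncolliding BESQ$^{(\nu)}$ started from an
infinite configuration $\xi$ satisfies $X(T+\cdot)\Rightarrow\bP_{\kappa(E)}$ as
$T\to\infty$ if and only if $x_n/n^2\to\pi^2/(2E)$.
\end{thm}

\noindent{\bf Remark 2.}
The configuration $x_n=j_{\nu,n}^2$ of \cite{KT11} has $E=1/2$. The kernel
displayed there is the one with $E=2$. The two differ by a dilation of space and
time by the factor $4$.
\medskip

For a general diffusion, the limiting level can be read off from the initial
configuration when the distant particles are frozen. Let $X^{(N)}$ be the
process of the system $(\{x_1,\dots,x_N\},x_{N+1})$, in which the $(N+1)$-th
particle is held at its initial position.

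\begin{thm}\label{thm:sturm}
{\rm(i)} Suppose that $E\in(0,\infty)$ is not an eigenvalue, and is a limit from
both sides of points of the essential spectrum of $H$. If
$\lambda_n(x_n)\to E$, then $X^{(N)}(T+\cdot)\Rightarrow\bP_{\kappa(E)}$ as
$N,T\to\infty$ in any manner.

\noindent{\rm(ii)} Suppose that the integrated density of states
$\cN(\lambda)=\lim_{L\to\infty}L^{-1}\#\{k:\lambda_k(L)\le\lambda\}$ exists and
is finite and continuous. For all but countably many $\varrho$ in its range, the
conclusion of {\rm(i)} holds for every configuration with $n/x_n\to\varrho$,
where $E$ is the solution of $\cN(E)=\varrho$.
\end{thm}

\noindent{\bf Remark 3.}
Part (ii) applies to continuous periodic and quasi-periodic potentials, and
almost surely to bounded continuous stationary ergodic potentials \cite{PF92}.
Thus relaxation also takes place when all eigenfunctions of $H$ are localized.
For $L=\infty$ the level is always given by (\ref{eq:level}), but we express its
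limit through the density of $\xi$ only for BESQ$^{(\nu)}$.

\section{Some Properties of Eigenfunctions and Paths}

In this section $L<\infty$, unless a limit is taken explicitly, and
$\lambda_k=\lambda_k(L)$.

\subsection{Zeros of sums of eigenfunctions}

Call an index $j\ge0$ \emph{exceptional} for $f$ if $c_j(f)=0$ or
$c_j(f)c_{j+1}(f)<0$. The next lemma refines Sturm's theorem in the manner of
Descartes' rule of signs. The iteration in its proof goes back to Liouville; see
\cite{BH20}.

\begin{lem}\label{lem:rolle}
Let $0\ne f\in\cP_n$. The number of zeros of $f$ in $(0,L)$ plus the number of
its exceptional indices is at most $n-1$.
\end{lem}

\begin{proof}
Suppose that $f$ has at least $z$ zeros in $(0,L)$. It also vanishes at $L$, and
$f'/\sigma$ vanishes at $0$. By Rolle's theorem $f'/\sigma$ has at least $z+1$
zeros in $[0,L)$, so $Hf$ has at least $z$ zeros in $(0,L)$. If the index $0$ is
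exceptional, then either $f(0)=0$, or $|f|$ increases near $0$. In both cases
$f'$ has a further positive zero to the left of those already found, and $Hf$
has at least $z+1$ zeros. The same applies to each $H^jf$.

Let $u_{\lambda_k}$ be the highest eigenfunction present in $f$. Then
$\lambda_k^{-j}H^jf$ converges to a nonzero multiple of $u_{\lambda_k}$,
uniformly on $[0,L]$ together with its derivative divided by $\sigma$. The limit
is nonzero at $0$, and has $k-1$ simple zeros in $(0,L)$ and a simple zero at
$L$. Hence $H^jf$ has exactly $k-1\le n-1$ zeros in $(0,L)$ for large $j$.
\end{proof}

In particular $h_n$ does not vanish on $\{0\le x_1<\dots<x_n<L\}$. We denote its
sign there by $\epsilon_n$.

\begin{lem}\label{lem:omega}
Let $x_1,x_2,\dots\in(0,L)$ be distinct points, in any order. For each $n\ge0$
there is a unique $\omega_n\in\cP_{n+1}$ with $\omega_n(0)=1$ that vanishes at
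$x_1,\dots,x_n$. All $c_j(\omega_n)$ are positive, and so is the coefficient
$\gamma_n$ of $u_{\lambda_{n+1}}$ in $\omega_n$. The ratio
$c_j(\omega_{n+1})/c_j(\omega_n)$ is increasing in $j$. Moreover
$\epsilon_{n+1}=(-1)^n\epsilon_n$.
\end{lem}

\begin{proof}
The only solution is
$\omega_n(y)=h_{n+1}(y,x_1,\dots,x_n)/h_{n+1}(0,x_1,\dots,x_n)$. By Lemma
\ref{lem:rolle} it has no exceptional index, and it does not belong to $\cP_n$.
Hence $c_j(\omega_n)>0$ for all $j$, and letting $j\to\infty$ gives
$\gamma_n>0$. Expanding along the first row, we find
$\gamma_n=(-1)^nh_n(\x)/h_{n+1}(0,\x)$. This gives the relation between the signs.

Put $q_j=c_j(\omega_{n+1})/c_j(\omega_n)$. Then $q_j\to\infty$, because
$\lambda_{n+2}>\lambda_{n+1}$. Suppose that $q_{j+1}\le q_j$, and let
$f=\omega_{n+1}-q_j\omega_n\in\cP_{n+2}$. We have $c_j(f)=0$, $c_{j+1}(f)\le0$,
and $c_i(f)>0$ for large $i$. So $f$ has two exceptional indices and $n$ zeros,
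contrary to Lemma \ref{lem:rolle}.
\end{proof}

The quantity $tE(t)$ is the mean of $j$ under the weights $c_j(\omega)t^j/j!$.
By the lemma, $E(t)$ increases when a point is added to $\xi$. This gives the
limit $N\to\infty$ in the definition of the level.

We next consider $L\to\infty$ with $N$ fixed. Each $\lambda_k(L)$ decreases to a
limit $\mu_k$. Let $\psi^L_k$ be the divided difference of
$\lambda\mapsto u_\lambda$ at $\lambda_1,\dots,\lambda_k$. It converges locally
uniformly to the divided difference $\psi_k$ at $\mu_1,\dots,\mu_k$. Hence a
multiple of $h_n$ converges to $h^\infty_n=\det[\psi_k(x_i)]$. The operator
$\prod_{i<k}(H-\mu_i)$ annihilates $\psi_1,\dots,\psi_{k-1}$ and maps $\psi_k$ to
$u_{\mu_k}$. So the $\psi_k$ are linearly independent on every interval, and
$h_n^\infty\neq0$ on a dense open set. By (\ref{eq:htr}) and Fatou's lemma,
\begin{equation}\label{eq:hinf}
|h_n^\infty(\x)|\ge\int\det[p_t(x_i,y_j)]\,|h_n^\infty(\y)|\,m(d\y)>0,
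\qquad 0\le x_1<\dots<x_n .
\end{equation}
Here and below, integrals in $\y$ or $\z$ are over ordered tuples. It follows that
the coordinates of $\omega$ in the basis $(\psi^L_k)$ converge. Hence $\Theta(t)$
and $E(t)$ converge as $L\to\infty$.

\subsection{Interpolation of the heat kernel}

Let $If$ be the element of $\cP_N$ that agrees with $f$ at $x_1,\dots,x_N$. Put
$g_s=p^L_s(\cdot,0)$ and
\[
\alpha_j(s)=c_j(Ig_s),\qquad \beta_j(s)=c_j(g_s-Ig_s),\qquad
Q_j(s)=\frac{\alpha_j(s)}{\alpha_j(s)+\beta_j(s)} .
\]
By the spectral expansion,
\begin{equation}\label{eq:sum}
\alpha_j(s)+\beta_j(s)=\int\lambda^je^{-s\lambda}\rho^L(d\lambda)>0 .
\end{equation}
The $Q_j(s)$ are the occupation numbers mentioned in the introduction. The index
$j$ corresponds to the energy $j/s$.

\begin{lem}\label{lem:key}
We have $\alpha_j(s)\ge0$ and $\beta_j(s)\ge0$. As functions of $j$, the ratio
$\alpha_j(s)/c_j(\omega)$ is nonincreasing and the ratio $\beta_j(s)/c_j(\omega)$
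is nondecreasing. Each $Q_j(s)$ is nondecreasing in $s$.
\end{lem}

\begin{proof}
Add $r$ further distinct nodes $x_{N+1},\dots,x_{N+r}$ in $(0,\delta)$, where
$\delta<x_1$. For $k\le N+r$ let $I_k$ denote interpolation by $\cP_k$ at the
first $k$ nodes. In Newton's form,
\[
I_kg_s=\sum_{n<k}d_n(s)\,\omega_n ,
\]
with coefficients $d_n(s)$ that do not depend on $k$. Here $I_N=I$ and
$\omega_N=\omega$.

We first find the signs of two determinants by the composition formula of total
positivity \cite{Kar68}. Let $D(f_1,\dots,f_l)$ be the determinant whose columns
are $u_{\lambda_1},\dots,u_{\lambda_n},f_1,\dots,f_l$, evaluated at $n+l$ points
$\z$ in increasing order. The kernel $p^L_s$ maps $e^{s\lambda_k}u_{\lambda_k}$ to
$u_{\lambda_k}$, and the point mass at $0$ to $g_s$. So for $s<s'$, with
$C=e^{s(\lambda_1+\dots+\lambda_n)}$,
\begin{align*}
D(g_s)(\z)&=(-1)^nC\int\det\big[p^L_s(z_i,(0,\y)_j)\big]\,h_n(\y)\,m(d\y),\\
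D(g_{s'},g_s)(\z)&=(-1)^{n+1}C\int\det\big[p^L_s(z_i,(0,\y)_j)\big]\,
D(g_{s'-s})(\y)\,m(d\y).
\end{align*}
The Karlin--McGregor determinants are nonnegative. Hence
$\epsilon_{n+1}D(g_s)\ge0$, and then $\epsilon_{n+2}D(g_{s'},g_s)\ge0$. At the
first $n+1$ nodes, respectively the first $n+2$ nodes, we have
\[
D(g_s)=d_n(s)\gamma_nh_{n+1},\qquad
D(g_{s'},g_s)=\big(d_n(s')d_{n+1}(s)-d_{n+1}(s')d_n(s)\big)
\gamma_n\gamma_{n+1}h_{n+2}.
\]
Therefore
\begin{equation}\label{eq:dn}
d_n(s)\ge0,\qquad d_n(s')d_{n'}(s)\ge d_{n'}(s')d_n(s)\quad(n<n',\ s<s'),
\end{equation}
at first for $n'=n+1$. The function $d_n$ is analytic on $(0,\infty)$, and it is
asymptotic to a positive multiple of $e^{-s\lambda_{n+1}}$ as $s\to\infty$. So its
zeros are isolated. We may thus multiply the inequalities for generic $s,s'$, and
obtain (\ref{eq:dn}) in general by continuity.

Now let $\delta\to0$ with $r$ fixed, and put $F=g_s-I_{N+r}g_s$. We claim that
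$c_j(F)\to0$ for $j<r$. The function $F$ has $r$ zeros in $(0,\delta)$, and
$(H^jF)'/\sigma$ vanishes at $0$ for every $j$. By Rolle's theorem, $H^jF$ has a
zero in $(0,\delta)$ for each $j<r$. The claim follows if $I_{N+r}g_s$ stays
bounded in $\cP_{N+r}$. If it did not, we could divide by its norm and pass to a
limit. This would give a nonzero $f\in\cP_{N+r}$ that vanishes at
$x_1,\dots,x_N$ and has $c_j(f)=0$ for $j<r$, contrary to Lemma \ref{lem:rolle}.

We have shown that, for $j<r$,
\[
\alpha_j(s)=\sum_{n<N}d_n(s)c_j(\omega_n),\qquad
\beta_j(s)=\lim_{\delta\to0}\sum_{N\le n<N+r}d_n(s)c_j(\omega_n).
\]
Since $r$ is arbitrary, the positivity and the monotonicity in $j$ follow from
$d_n\ge0$ and Lemma \ref{lem:omega}. Finally, (\ref{eq:dn}) gives
$\alpha_j(s')\beta_j(s)\ge\alpha_j(s)\beta_j(s')$ for $s<s'$, which is the last
assertion.
\end{proof}

Write $If=\sum_if(x_i)\ell_i$. For every $t>0$, the functions $p^L_t(x_i,\cdot)$
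and $e^{tH}\ell_i$ are biorthogonal. By the Eynard--Mehta theorem
\cite{EM98,KT07}, the process (\ref{eq:htr}) is therefore determinantal, with kernel
\begin{equation}\label{eq:kernel}
\begin{split}
K(s,x;t,y)&=S(s,x;t,y)-\1(s>t)\,p^L_{s-t}(x,y),\\
S(s,x;t,y)&=\sum_{i=1}^Np^L_s(x_i,x)\,(e^{tH}\ell_i)(y).
\end{split}
\end{equation}
At the origin we have
\begin{equation}\label{eq:origin}
S(s,0;t,0)=\sum_j\alpha_j(s)\frac{t^j}{j!},\qquad
-K(s,0;t,0)=\sum_j\beta_j(s)\frac{t^j}{j!},
\end{equation}
the second identity for $0\le t<s$.

\subsection{Monotonicity of noncolliding paths}

The next lemma is known for Brownian and squared Bessel paths \cite{CH14,Wu23}.

\begin{lem}\label{lem:mono}
Take $n$ independent copies of the diffusion on a bounded time interval, with
given initial points and with given or free final points. Condition them to stay
strictly ordered between a floor and a ceiling. Each barrier is constant, or is a
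typical path of another independent copy; the floor may be absent. Then the law of
the paths is stochastically increasing in the end points, the floor and the ceiling.
\end{lem}

\begin{proof}
First impose the weak inequalities only at the times of a finite mesh. The kernel
$p_t$ is totally positive of order two \cite{KM59}, and the constraints are
preserved by coordinatewise minimum and maximum. So the densities $f$ and $f'$ for
the lower and the higher data satisfy $f(v\wedge v')f'(v\vee v')\ge f(v)f'(v')$.
This implies stochastic domination \cite[Theorem 2.2]{KR80}. Now refine the mesh.
Almost surely, two independent copies that meet also cross, and a copy that
reaches a positive level also crosses it. So weak and strict ordering at all times
define the same law.
\end{proof}

The process (\ref{eq:htr}) is the limit of such laws with free final points, as
the final time tends to infinity. By conditioning on the extra paths we obtain the
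following comparison. Let $X$ and $X'$ be the processes of two systems with
$L\le L'$, and let $k\ge0$. Recall that missing particles are at $\infty$. Then
\begin{equation}\label{eq:comp}
x_n\le x'_{n+k}\ \text{ for all }n\quad\Longrightarrow\quad
(X_n)_{n\ge1}\le(X'_{n+k})_{n\ge1}\ \text{ stochastically.}
\end{equation}
In particular $X$ increases with $L$ and decreases with $N$. So the limits that
define the systems with $L=\infty$ exist.

\begin{lem}\label{lem:rise}
Given $k\in\N$, $0<y<y'$ and $\eta>0$, there are $\delta>0$ and $L_0$ with the
following property. For $L\ge L_0$, $N\ge k$ and all initial points
$0\le x_1<\dots<x_N<L$ with $x_k\le y$, we have $\P(X_k(t)\le y')\ge1-\eta$ for
$0\le t\le\delta$.
\end{lem}

\begin{proof}
By (\ref{eq:comp}) it suffices to consider $k$ particles started from fixed points
$y<z_1<\dots<z_k<y'$. Take small disjoint neighborhoods $U_i\subset(y,y')$ of the
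$z_i$. By (\ref{eq:htr}), the probability is at least
$\inf_{\prod U_i}h_k/h_k(\z)$ times the probability that $k$ independent
diffusions stay in the $U_i$ until time $\delta$. By (\ref{eq:hinf}), the first
factor is close to $1$ for small $U_i$ and large $L$. The second is then close to
$1$ for small $\delta$.
\end{proof}

We end this section with the basic facts about Fermi seas. Let $M_t(y)$ be the
number of particles in $[0,y]$ at time $t$. The stationary version of
(\ref{eq:htr}) has the kernel (\ref{eq:fermi}), with $\rho^L$ in place of $\rho$
and $\chi=\1_{[0,\lambda_N]}$. A mixture of the versions with $N$ and $N+1$
particles gives a fractional value of $\chi(\lambda_{N+1})$, since determinants
are affine under perturbations of rank one. Fix $\int\chi\,d\rho^L=\kappa$ and let
$L\to\infty$. The kernels converge locally uniformly, and the limit is $\bP_\kappa$.

The equal-time kernel is that of the operator $\chi_\kappa(H)$. So $M_t(y)$ is a
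sum of independent Bernoulli variables \cite{HKPV09}. Its moments are at most
those of a Poisson variable with mean
\begin{equation}\label{eq:mean}
\bE_\kappa M_t(y)=\operatorname{tr}\big(\1_{[0,y]}\chi_\kappa(H)\1_{[0,y]}\big).
\end{equation}
For $t>0$ the covariance of $M_0(y)$ and $M_t(y)$ is
$\operatorname{tr}(\1_{[0,y]}(1-\chi_\kappa(H))e^{-tH}\1_{[0,y]}\chi_\kappa(H)e^{tH})$,
which tends to the variance as $t\to0$. Hence the joint moments of the $M_t(y)$
are continuous in all the variables $t$ and $y$.

The mean (\ref{eq:mean}) is strictly increasing in $\kappa$ and tends to infinity
with $\kappa$, while the variance is at most the mean. Thus
$\kappa\mapsto\bP_\kappa$ is injective and continuous on $[0,\infty]$, and $\cG$
is compact.

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{thm:local}}

Let $\Pi_j(\tau)=e^{-\tau}\tau^j/j!$. To treat eigenvalues later, we introduce
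for $L<\infty$ the function
\[
Y(s,t)=\int e^{-\lambda}\sum_jQ_j(s)\,\Pi_j(\lambda t)\,\rho^L(d\lambda).
\]

\begin{prop}\label{prop:finite}
Consider a sequence of systems with $L<\infty$, $L\to\infty$ and $T\to\infty$.
Suppose that $E(T+t)\to E<\infty$ for every $t\in\R$. If $E$ is an eigenvalue,
suppose also that $Y(T+s,T)$ converges for every $s\in\R$ to a limit independent of
$s$. Then $X(T+\cdot)\Rightarrow\bP_\kappa$ for some $\kappa$ of level $E$.
\end{prop}

\begin{proof}
\emph{Step 1: the kernel at the origin.}
Let $J$ be a random integer with law $\pi_j=c_j(\omega)T^j/(j!\,\Theta(T))$. By
(\ref{eq:tE}) the convergence of $E(T+t)$ is locally uniform in $t$. Hence
\[
\E(1+t/T)^J=\Theta(T+t)/\Theta(T)\to e^{Et},\qquad t\in\R .
\]
So $J/T\to E$ in probability, and each exponential moment of $J/T$ is bounded.

Fix $s\in\R$, and put $a_j=\alpha_j(T+s)T^j/j!$ and $b_j=\beta_j(T+s)T^j/j!$. By
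(\ref{eq:sum}),
\begin{equation}\label{eq:ab}
a_j+b_j=\int e^{-s\lambda}\,\Pi_j(\lambda T)\,\rho^L(d\lambda).
\end{equation}
By (\ref{eq:poly}) and the concentration of the Poisson law, the measures
$\sum_j(a_j+b_j)\delta_{j/T}$ converge vaguely to $e^{-s\lambda}\rho(d\lambda)$.
Their masses on bounded sets are bounded, locally uniformly in $s$.

Let $\eps>0$. By Lemma \ref{lem:key}, $a_j/\pi_j$ is nonincreasing. So for
$j>(E+\eps)T$,
\[
\frac{a_j}{\pi_j}\le\frac{\sum_{i\le(E+\eps)T}a_i}{\P(J\le(E+\eps)T)}\le C .
\]
Similarly $b_j/\pi_j$ is nondecreasing, and comparison with the indices
$|i/T-E|\le\eps$ gives $b_j\le C\pi_j$ for $j<(E-\eps)T$. Consequently, for every $R$,
\begin{equation}\label{eq:step}
\sum_{j>(E+\eps)T}a_je^{Rj/T}\to0,\qquad \sum_{j<(E-\eps)T}b_j\to0 .
\end{equation}
Since $a_j,b_j\ge0$, every limit point of $\sum_ja_j\delta_{j/T}$ has the form
$e^{-s\lambda}(\1_{[0,E)}+q\1_{\{E\}})\rho(d\lambda)$, with $0\le q\le1$. The value
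of $q$ matters only if $E$ is an eigenvalue. We have $a_j=Q_j(T+s)(a_j+b_j)$. So
(\ref{eq:ab}), (\ref{eq:step}) and Poisson concentration give
\[
\sum_ja_je^{(s-1)j/T}-Y(T+s,T)\to0 .
\]
Thus $q$ depends neither on the limit point nor on $s$. This defines $\kappa$.

By (\ref{eq:origin}), $S(T+s,0;T+t,0)=\sum_ja_j(1+t/T)^j$. By (\ref{eq:step}),
this converges locally uniformly in complex $t$. From (\ref{eq:phi}) and
(\ref{eq:kernel}) we have
\[
S(s,0;t,y)=\sum_l(-1)^l\varphi_l(y)\,\partial_t^lS(s,0;t,0).
\]
Cauchy's estimates now give
\begin{equation}\label{eq:conv0}
S(T+s,0;T+t,y)\to\int\chi_\kappa(\lambda)e^{-(s-t)\lambda}u_\lambda(y)\,\rho(d\lambda).
\end{equation}
This holds for each real $s$, locally uniformly in $t\in\mathbb C$ and $y\ge0$.
The left side is bounded locally uniformly in all three variables.

\medskip\noindent\emph{Step 2: correlation functions averaged in time.}
Call $G\in C^\infty_c(\R)$ a Gevrey function if
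$\|G^{(i)}\|_\infty\le C^{i+1}(i!)^{3/2}$ for some $C$ and all $i$. Such functions
are dense among the continuous functions with compact support in any given open
interval. By (\ref{eq:phi}), the series
\[
G_x=\sum_i(-1)^i\varphi_i(x)\,G^{(i)}
\]
converges uniformly for bounded $x$. Integration by parts gives
$u_\lambda(x)\int Ge^{-s\lambda}ds=\int G_xe^{-s\lambda}ds$. As a function of
$(s,x)$, the kernel $S$ is a superposition of the $e^{-s\lambda}u_\lambda(x)$. Hence
\[
\int G(s)\,S(T+s,x;T+t,y)\,ds=\int G_x(s)\,S(T+s,0;T+t,y)\,ds .
\]
By (\ref{eq:conv0}) and dominated convergence,
\begin{equation}\label{eq:convG}
\int G(s)\,S(T+s,x;T+t,y)\,ds\to
\int G(s)\int\chi_\kappa(\lambda)e^{-(s-t)\lambda}u_\lambda(x)u_\lambda(y)\,
\rho(d\lambda)\,ds .
\end{equation}
The convergence is locally uniform in $x,y\ge0$ and $t\in\mathbb C$. It is also
uniform over Gevrey functions with a given support and a given constant $C$.

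Let $G_1,\dots,G_n$ be Gevrey functions supported in disjoint compact intervals,
and consider
\begin{equation}\label{eq:smear}
\int\prod_iG_i(t_i)\,\det\big[K(T+t_i,y_i;T+t_j,y_j)\big]\,dt_1\cdots dt_n .
\end{equation}
In each term of the determinant, $t_i$ occurs once as a first time argument and
once as a second. The indicators in (\ref{eq:kernel}) are constant on the domain of
integration, so each factor is analytic in its second time argument. Represent this
dependence by Cauchy's formula, with a variable $\zeta_i$ on a thin contour around
the $i$-th interval. The integral over $t_i$ then involves only one factor. It is
tested against $G_i(t_i)/(\zeta_i-t_i)$, which is a Gevrey function uniformly in
$\zeta_i$. We apply (\ref{eq:convG}), together with the locally uniform convergence
$p^L_\tau\to p_\tau$ for $\Re\tau>0$. It follows that (\ref{eq:smear}) converges to
the same expression for $\bK_\kappa$, locally uniformly in the $y_i$.

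From now on $M_t(y)$ refers to the shifted process $X(T+\cdot)$. Integrate
(\ref{eq:smear}) over the space variables. Since the correlation functions are
nonnegative, we obtain for all $y_1,\dots,y_n>0$
\begin{equation}\label{eq:vague}
\E\prod_{i=1}^nM_{t_i}(y_i)\,dt_1\cdots dt_n\to
\bE_\kappa\prod_{i=1}^nM_{t_i}(y_i)\,dt_1\cdots dt_n ,
\end{equation}
vaguely on the open set where the $t_i$ are distinct. The density on the right is
bounded in terms of $n$ and $\max_iy_i$.

\medskip\noindent\emph{Step 3: fixed times.}
Write $M_i=M_{t_i}(y_i)$. Let $G$ be a continuous probability density with compact
support in $\{t_1<\dots<t_n\}$. We first show that
\begin{equation}\label{eq:ui}
\limsup\int G\ \E\Big[\prod_iM_i-\prod_i(M_i\wedge k)\Big]dt_1\cdots dt_n\le\eps_k ,
\end{equation}
where $\eps_k\to0$ as $k\to\infty$, uniformly in $G$ and in bounded $y_i$. For
positive integers $k_1,\dots,k_n\le k$, the difference in the brackets is at most
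\[
\sum_{l=1}^nk_{l+1}\cdots k_n\ M_1\cdots M_l\ \1(M_l\ge k_l).
\]
By Lemma \ref{lem:rise} and the Markov property at time $t_l$, there is $\delta>0$
such that, for large $L$ and $t_l<t'<t_l+\delta$,
\[
\E\big[M_1\cdots M_l\,\1(M_l\ge k_l)\big]\le
\frac2{k_l}\,\E\big[M_1\cdots M_l\,M_{t'}(y_l+1)\big].
\]
Average over $t'$ and apply (\ref{eq:vague}) with $l+1$ times. The left side of
(\ref{eq:ui}) is then at most $C\sum_lk_{l+1}\cdots k_n/k_l$. Choosing
$k_n,k_{n-1},\dots,k_1$ large in this order proves (\ref{eq:ui}).

Now fix arbitrary pairs $(t_i,y_i)$, with repetitions allowed. Fix $k$ and a small
$\eta>0$. By Lemma \ref{lem:rise} there is $\delta\in(0,\eta)$ with the following
property. For large $L$, whenever $t_i-\delta<t_i^-<t_i<t_i^+<t_i+\delta$, the
inequalities
\[
\prod_i\big(M_{t_i^-}(y_i-\eta)\wedge k\big)\le\prod_i(M_i\wedge k)
\le\prod_iM_{t_i^+}(y_i+\eta)
\]
hold with probability at least $1-\eta$. Take expectations, and average over
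distinct times $t_i^\pm$. Use (\ref{eq:vague}) and (\ref{eq:ui}), and then let
$\eta\to0$. The moments under $\bP_\kappa$ are continuous, so
\[
\bE_\kappa\prod_iM_i-\eps_k\le\liminf\E\prod_i(M_i\wedge k)
\le\limsup\E\prod_i(M_i\wedge k)\le\bE_\kappa\prod_iM_i .
\]
Let $k\to\infty$. We see that every limit point of the joint law of finitely many
counts $M_t(y)$ has the same moments as under $\bP_\kappa$. These moments determine
the law, by the Poisson bound. Since $\{X_k(T+t)\le y\}=\{M_t(y)\ge k\}$, the
proposition follows.
\end{proof}

\begin{prop}\label{prop:infinite}
Consider a sequence of systems with $L<\infty$, $L\to\infty$ and $T\to\infty$. If
$E(T+t)\to\infty$ for every $t\in\R$, then $X(T+\cdot)\Rightarrow\bP_\infty$.
\end{prop}

\begin{proof}
We keep the notation of Step 1, with $s>0$. Now
$\E(1-1/T)^J=\Theta(T-1)/\Theta(T)\to0$, so $J/T\to\infty$ in probability. By
(\ref{eq:ab}), $\sum_jb_j\le p_s(0,0)$. Since $b_j/\pi_j$ is nondecreasing,
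\[
\sum_{j\le RT}b_j\le p_s(0,0)\,\frac{\P(J\le RT)}{\P(J>RT)}\to0
\]
for each $R$. The sum over $j>RT$ is uniformly small for large $R$, by
(\ref{eq:ab}) and (\ref{eq:poly}). Hence $\sum_jb_j\to0$.

By (\ref{eq:origin}), this sum equals $-K(T+s,0;T,0)$. The composition formula,
followed by a Schur complement, gives
\[
-K(T+s,0;T,0)=e^{(T+s)\sum_{i\le N}\lambda_i}\iint\det[p^L_T(x_i,y_j)]\,
\det\big[p^L_s((0,\y)_i,(0,\z)_j)\big]\frac{h_N(\z)}{h_N(\x)}\,m(d\y)\,m(d\z).
\]
The second determinant is the density of $N+1$ noncolliding paths, the lowest of
which goes from $0$ to $0$. Keep only the event that this path stays below $\eps$
and the others stay above $\eps$. The right side is then seen to be at least
$p^{\eps}_s(0,0)\,\P(X_1>\eps\text{ on }[T,T+s])$. We may also replace $T$ by
$T+t$. So for all $\eps>0$ and $t<t'$,
\begin{equation}\label{eq:low}
\P(X_1>\eps\text{ on }[T+t,T+t'])\to0 .
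\end{equation}

Suppose that the proposition fails. Let $k$ be the least index such that, for some
$t$, $X_k(T+t)$ does not tend to $0$ in probability. Along a subsequence,
$\P(X_k(T+t)>2\eps)\ge2c>0$. Let $\Delta=[T+t-\delta,T+t]$ with $\delta$ small.
Apply Lemma \ref{lem:rise} at the first time in $\Delta$ at which $X_k\le\eps$.
This gives $\P(X_k>\eps\text{ on }\Delta)\ge c$. By (\ref{eq:low}), $k\ge2$.

On this event, condition on all paths other than $X_{k-1}$, and on the values of
$X_{k-1}$ at the ends of $\Delta$. By Lemma \ref{lem:mono}, $X_{k-1}$ dominates a
bridge of duration $\delta$ from $0$ to $0$, conditioned to stay below $\eps$. The
midpoint of this bridge is positive and has a fixed law. So
$X_{k-1}(T+t-\delta/2)$ does not tend to $0$ in probability. This contradicts the
choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For systems with $L<\infty$, apply the two propositions. If the $n$-th system has
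$L=\infty$, replace it by one of its finite approximations, with $L\ge n$. Choose
the approximation so that $\mathcal L_{T+\tau}$, for a given fixed $\tau$, changes
by at most $1/n$. Require the same of the values $E(T+i)\in[0,\infty]$ for integers
$|i|\le\min(n,T/2)$. By (\ref{eq:tE}), the new sequence still satisfies the
hypothesis for all real $t$. Since $\tau$ and the $\tau_i$ are arbitrary, the
theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of {\rm(i)}]
By Fatou's lemma, the estimate passes to the limits that define the systems with
$L=\infty$. So let $L<\infty$. Suppose that the estimate fails for some $\eps$ along
a sequence with $L,T\to\infty$. Let $\theta$ be uniformly distributed on
$[\eps T/2,T]$. Then
\begin{equation}\label{eq:bad}
d\big((\mathcal L_\theta,E(\theta)),\cG\big)>\eps
\end{equation}
with probability at least $\eps/2$. Fix $R>0$.

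Put $\Gamma(t)=E(t)/(1+E(t))\in[0,1]$. By (\ref{eq:tE}), $\Gamma(t)+\log t$ is
nondecreasing. So the total variation of $\Gamma$ on $[\eps T/4,2T]$ is bounded in
terms of $\eps$ alone. Hence the oscillation of $\Gamma$ on $[\theta-R,\theta+R]$
has mean $O(1/T)$.

By Lemma \ref{lem:key}, $Y(s,t)$ is nondecreasing in $s$, and $0\le Y\le p_1(0,0)$.
Since $\sum_j|\Pi_j'(\tau)|\le\tau^{-1/2}$, the bound (\ref{eq:poly}) gives
$|\partial_tY|\le Ct^{-1/2}$. Therefore
\[
0\le Y(\theta+R,\theta)-Y(\theta-R,\theta)
=Y(\theta+R,\theta+R)-Y(\theta-R,\theta-R)+O(T^{-1/2}).
\]
The difference on the right telescopes when we average over $\theta$. So the left
side has mean $O(T^{-1/2})$.

By a diagonal argument we can choose deterministic times $\theta\to\infty$ that
satisfy (\ref{eq:bad}), and for which both quantities tend to $0$ for every $R$.
Pass to a subsequence along which $E(\theta)\to E\in[0,\infty]$ and
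$Y(\theta,\theta)$ converges. Then Proposition \ref{prop:finite} or
\ref{prop:infinite} applies at the times $\theta$. So
$(\mathcal L_\theta,E(\theta))$ converges to a point of $\cG$, contrary to
(\ref{eq:bad}).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\mathcal L$ be the law of the stationary process at the times $1+\tau_i$. For
every $T$, it is the average of $\mathcal L_t$ over $\xi$ and over $t\in(0,T]$. The
estimate in (i) is uniform in $\xi$. Hence
$\int F\,d\mathcal L\le\max_\kappa\bE_\kappa F$ for every continuous $F$. By the
Hahn--Banach theorem, $\mathcal L=\int\bP_\kappa\,\mu(d\kappa)$ for some probability
measure $\mu$ on $[0,\infty]$. The admissible measures $\mu$ form a nonempty compact
set, which decreases as times $\tau_i$ are added. So one $\mu$ serves for all finite
sets of times.
\end{proof}

The next consequence of (i) will be used twice.

\begin{lem}\label{lem:detect}
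Let $0<2\eps<E<\infty$, and consider a sequence of systems with $L,T\to\infty$. If
$E(T)\ge E+2\eps$, then along a subsequence there are times $T'\in[T/2,2T]$ such that
$\mathcal L_{T'}\to\bP_\kappa$, with $\kappa\ge\rho([0,E+\eps))$. If
$E(T)\le E-2\eps$, the same holds with $\kappa\le\rho([0,E-\eps])$.
\end{lem}

\begin{proof}
By (\ref{eq:tE}) there is a fixed $\eta\in(0,1/2)$ such that $E(t)\ge E+\eps$ on
$[T,(1+\eta)T]$ in the first case, and $E(t)\le E-\eps$ on $[(1-\eta)T,T]$ in the
second. By (i), this interval contains a time $T'$ with
$d((\mathcal L_{T'},E(T')),\cG)\to0$. Now use the compactness of $\cG$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
If $E(t)\to E$, apply Theorem \ref{thm:local}. If not, Lemma \ref{lem:detect} gives
a limit point $\bP_\kappa$ of $\mathcal L_T$. We have $\kappa\ne\kappa(E)$, because
$\rho$ charges both $(E-\eps,E)$ and $(E,E+\eps)$.
\end{proof}

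\subsection{Proof of Theorem \ref{thm:besq}}

\begin{proof}
For BESQ$^{(\nu)}$ all the $\mu_k$ vanish, and
$\varphi_j(x)=x^j/(2^jj!\,(\nu+1)_j)$. So for $L=\infty$ and finite $\xi$ we have
$\omega(x)=\prod_n(1-x/x_n)$, and $c_j(\omega)=2^jj!\,(\nu+1)_j\,e_j$. Here $e_j$ is
the $j$-th elementary symmetric function of the $1/x_n$. Hence
\begin{equation}\label{eq:laplace}
\Theta(t)=\frac1{\Gamma(\nu+1)(2t)^{\nu+1}}\int_0^\infty W(r)\,r^\nu e^{-r/(2t)}dr,
\qquad W(r)=\prod_n\Big(1+\frac r{x_n}\Big).
\end{equation}
Now let $N\to\infty$. We have $(j+1)e_{j+1}\ge e_j\sum_{j<n\le N}1/x_n$. So if
$\sum_n1/x_n=\infty$, then $E(t)\equiv\infty$, and both conditions in the theorem
fail. Otherwise $\log W(r)=o(r)$. Then (\ref{eq:laplace}) is finite, and
$E(t)=\Theta'(t)/\Theta(t)$ also for the infinite configuration.

By Theorem \ref{thm:main} (iii), relaxation to $\bP_{\kappa(E)}$ is equivalent to
$E(t)\to E$. By (\ref{eq:tE}) and the monotone density theorem, this is equivalent
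to $\log\Theta(t)\sim Et$.

Kohlbecker's Tauberian theorem \cite[Theorem 4.12.1]{BGT87} states, for a measure
$\mu$ and $c>0$, that $\log\mu([0,r])\sim c\sqrt r$ if and only if
$\log\int e^{-r/\tau}\mu(dr)\sim c^2\tau/4$ as $\tau\to\infty$. Since $W$ is
increasing, our condition becomes $\log W(r)\sim\sqrt{2Er}$. Finally, by the theorem
of Valiron and Titchmarsh \cite{Tit27}, $\log W(r)\sim\pi D\sqrt r$ if and only if
$\#\{n:x_n\le r\}\sim D\sqrt r$. With $D=\sqrt{2E}/\pi$, this says that
$x_n/n^2\to\pi^2/(2E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sturm}}

\begin{proof}[Proof of {\rm(i)}]
Let $E_N(t)$ be the level function of $X^{(N)}$. By Theorem \ref{thm:local}, it
suffices to show that $E_N(T)\to E$ as $N,T\to\infty$. Fix a small $\eps>0$. Choose
$E-\eps<E_-<E<E_+<E+\eps$ such that $E_\pm$ are not eigenvalues, and such that both
$(E-\eps,E_-)$ and $(E_+,E+\eps)$ meet the essential spectrum.

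Both $E_\pm$ lie above the bottom of the essential spectrum. So $u_{E_\pm}$ has
infinitely many zeros $z^\pm_1<z^\pm_2<\cdots$, and $\lambda_n(z_n^\pm)=E_\pm$. Each
$\lambda_n(L)$ is strictly decreasing in $L$. Hence there is $k$ such that
$z_n^+\le x_n\le z_n^-$ for all $n>k$.

Let $X^\pm$ start from the first $N\mp k$ zeros of $u_{E_\pm}$, with the wall at the
next zero. For these systems $\omega=u_{E_\pm}$, so the level is identically
$E_\pm$. By Theorem \ref{thm:local},
$X^\pm(T+\cdot)\Rightarrow\bP_{\kappa(E_\pm)}$. By (\ref{eq:comp}), we have
$X_n^+\le X^{(N)}_{n+k}$ and $X_n^{(N)}\le X^-_{n+k}$ stochastically. So if
$\bP_\kappa$ is a limit point of the law of $X^{(N)}(T)$ as $N,T\to\infty$, then
\[
\bE_{\kappa(E_-)}M_0(y)-k\le\bE_\kappa M_0(y)\le\bE_{\kappa(E_+)}M_0(y)+k
\qquad\text{for all }y>0 .
\]
Suppose that $\kappa\ge\rho([0,E+\eps))$. Letting $y\to\infty$ in (\ref{eq:mean}),
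we find that the spectral subspace of $(E_+,E+\eps)$ has dimension at most $k$. This
is impossible, since that interval meets the essential spectrum. In the same way,
$\kappa\le\rho([0,E-\eps])$ is impossible. By Lemma \ref{lem:detect},
$|E_N(T)-E|<2\eps$ for all large $N$ and $T$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Exclude $0$, the values of $\cN$ on its intervals of constancy, and its values at
the eigenvalues of $H$. These form a countable set. For any other $\varrho$ in the
range, $E$ is unique and is not an eigenvalue. Moreover
$\cN(E-\eps)<\varrho<\cN(E+\eps)$ for all $\eps>0$. So $n/x_n\to\varrho$ implies
$\lambda_n(x_n)\to E$.

It remains to check the condition on the essential spectrum. Suppose that $l$ of the
$\lambda_k(L)$ lie in $[\lambda,\lambda']$. The span of their eigenfunctions has a
subspace of dimension at least $l-1$ on which $f'(L)=0$. Extended by zero, these
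functions belong to the domain of $H$ on the half-line, and they satisfy
$\|(2H-\lambda-\lambda')f\|\le(\lambda'-\lambda)\|f\|$. Hence the spectral subspace
of $[\lambda,\lambda']$ has dimension at least $l-1$. Letting $L\to\infty$, we see
that $[\lambda,\lambda']$ meets the essential spectrum whenever
$\cN(\lambda)<\cN(\lambda')$. Since $\cN$ is continuous, there are such intervals
arbitrarily close to $E$ on both sides, not containing $E$. So (i) applies.
\end{proof}

\end{document}
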